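\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title{Kazhdan--Lusztig polynomials for products of parabolic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Warrington determined when a product of generators $C'_s$ is a Kazhdan--Lusztig basis element of the Hecke algebra of $\mathfrak S_n$. We give a necessary and sufficient condition for normalized products of arbitrary parabolic basis elements. It is a quadratic inequality on systems of regions, called lenses, in a planar network. When it holds, Deodhar's defect statistic computes the Kazhdan--Lusztig polynomials and the associated resolution is small. We solve the inequality explicitly for two large families of networks, one of which yields a short proof of the hexagon theorem. For 321-avoiding permutations inflated by decreasing blocks of arbitrary sizes, we obtain a polynomial-time test and, in the rectangular case, a complete list.
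\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials $P_{x,w}$ of \cite{KL1} are defined recursively, and simple counting formulas are known only for special $w$. One source of such formulas is a factorization of the basis element $C'_w$. Building on Deodhar \cite{Deo}, Billey and Warrington \cite{BW} proved that $C'_w=C'_{s_{i_1}}\cdots C'_{s_{i_r}}$ for a reduced expression of $w\in\mathfrak S_n$ exactly when $w$ is 321-hexagon-avoiding. Billey and Jones \cite{BJ} treated the other finite Weyl groups.

Many more elements factor if the generators are replaced by longest elements of parabolic subgroups. Examples come from Zelevinsky's small resolutions \cite{Zel} and from Skandera's work on smooth permutations \cite{Ska}, where the general factorization problem is posed. Clearwater and Skandera \cite{CS} and Agrawal and Sotirov \cite{AS} extended Deodhar's framework to these products. The latter proved that $C'_w$ factors if $w$ avoids $4231$, $45312$, $34512$ and $45123$, and asked for an extension to larger rectangular patterns than the last two. Obstructions were found recently in \cite{PSSW}.

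We extend the main theorem of \cite{BW} to all such products. A product is encoded by a \emph{network} $\cN$. It determines a Hecke algebra element $C'_\cN$ and a map $\pi\colon Y\to X_w$ from a smooth variety onto a Schubert variety. Definitions are in Sections \ref{sec:prelim}--\ref{sec:frame}.

\begin{thm}\label{main}
For any network $\cN$, the following are equivalent:
\begin{enumerate}
\item $\chi(\cL)>0$ for every nonempty system of lenses $\cL$ that fits in $\cN$.
\item For all $x$, $P_{x,w}=\sum q^{d(\sigma)}$, summed over the masks $\sigma$ on $\cN$ with product $x$.
\item $\sum_i\dim\IH^{2i}(X_w)q^i=\prod_{h\text{ even}}p_h(q)\big/\prod_{h\text{ odd}}p_h(q)$.
\item $C'_w=C'_\cN$.
\item $\pi$ is a small resolution of $X_w$.
\item $\IH_*(X_w)\cong H_*(Y)$.
\end{enumerate}
\end{thm}

Call such a network \emph{tight}. Condition (1) often reduces to a statement about a linear form $\kappa$ and a quadratic form $Q$, each with one variable per interior chamber of $\cN$.

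\begin{thm}\label{explicit}
Let $\cN$ be a network.
\begin{enumerate}
\item If $\cN$ is tight, then $\kappa(|f|)+Q(f)>0$ for every nonzero height function $f$. In particular $\kappa\ge0$.
\item If every interior chamber is exposed, then $\cN$ is tight if and only if $\kappa\ge0$.
\item If $Q$ is positive definite, then $\cN$ is tight if and only if $\kappa\ge0$.
\item If $\kappa=0$ and all blocks have size at least $6$, then $\cN$ is tight if and only if $Q$ is positive definite.
\end{enumerate}
\end{thm}

An \emph{inflation} of a permutation $y$ replaces each entry by a decreasing block of consecutive values. If $y$ is 321-avoiding, every inflation has a natural network. The setting of \cite{BW} is the case where all blocks have size $1$.

\begin{thm}\label{infl}
Let $\cN$ be the network of an inflation in $\mathfrak S_n$ of a 321-avoiding permutation $y$.
\begin{enumerate}
\item If $\cN$ is tight, then $y$ is hexagon-avoiding. The converse holds if all sizes are $1$. If all sizes are at least $6$, then $\cN$ is tight if and only if the form \eqref{gridQ} is positive definite.
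\item For arbitrary sizes, tightness can be decided in time polynomial in $n$.
\item Let $y=[a+1,\dots,a+b,1,\dots,a]$ with $a\le b$. Then $\cN$ is tight in exactly the following cases: $a\le2$; $a=3$ and $b\le5$; $a=3$ and at most one of the entries $1,2,3$ has size greater than $1$.
\end{enumerate}
\end{thm}

For example, the network of $[6,7,8,9,10,11,1,3,2,5,4]$ is not tight, although this permutation avoids $4231$, $45312$ and the four hexagon patterns.

\begin{REM}
The equivalence of (2)--(6) in Theorem \ref{main} is essentially in \cite{AS}, which also restates the degree bound as an inequality on masks. The new condition is (1). Its closest antecedent is the quadratic form used to study tight monomials in quantum groups \cite{Lus,Rei,Bed}; there the analogue of $\kappa\ge0$ defines the Lusztig cone. Theorem \ref{explicit}(2) is analogous to Robert's theorem on superficial $\mathfrak{sl}_3$-webs \cite{Rob}.
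\end{REM}

\begin{REM}
The simplest criterion one could hope for is the converse of Theorem \ref{explicit}(1). We show in Section \ref{sec:example} that it is false. We do not know whether it holds whenever $\kappa=0$. Nor do we characterize the permutations that admit some tight network.
\end{REM}

Theorem \ref{main} is proved in Sections \ref{sec:frame} and \ref{sec:pf}, Theorem \ref{explicit} in Sections \ref{sec:height} and \ref{sec:quiver}, and Theorem \ref{infl} in Section \ref{sec:infl}.

\section{Preliminaries}\label{sec:prelim}

We use the Hecke algebra conventions of \cite{KL1,BW}. Thus $C'_w=q^{-l(w)/2}\sum_{x\le w}P_{x,w}T_x$ is the unique bar-invariant element of this form with $P_{w,w}=1$ and $2\deg P_{x,w}<l(w)-l(x)$ for $x<w$. Varieties are over $\mathbb C$. A resolution is \emph{small} if, for each $k>0$, the locus where the fibre has dimension at least $k$ has codimension greater than $2k$.

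A \emph{network} is a sequence $\cN=(D_0,\dots,D_{2r})$, $r\ge1$, of subsets of $\{0,\dots,n\}$ containing $0$ and $n$, such that $D_{h-1}\cup D_{h+1}\subseteq D_h$ for odd $h$. The indices $h$ are \emph{levels}. Let $W_h=\langle s_a:a\notin D_h\rangle$, let $u_h$ be its longest element, and put $p_h(q)=\sum_{u\in W_h}q^{l(u)}$. For numbers $g_h$ indexed by levels, write
\[
\int g_h=\sum_{h\text{ odd}}g_h-\sum_{h\text{ even}}g_h .
\]
Put $l(\cN)=-\int l(u_h)$ and define the bar-invariant element
\[
C'_\cN=\frac{C'_{u_0}C'_{u_2}\cdots C'_{u_{2r}}}{\prod_{h\text{ odd}}q^{-l(u_h)/2}p_h(q)} .
\]

Let $\Fl_h$ be the variety of partial flags in $\mathbb C^n$ with set of dimensions $D_h$. Let $\tY$ consist of the tuples $(F^h)\in\prod_h\Fl_h$ in which $F^h$ refines $F^{h\pm1}$ for odd $h$. Let $Y$ consist of such a tuple with $F^0$ standard, together with a complete flag $F$ refining $F^{2r}$. As a tower of flag bundles, $Y$ is smooth and projective of dimension $l(\cN)$, and its Poincar\'e polynomial is the quotient in Theorem \ref{main}(3). The map $\pi$ records $F$. Its image is a Schubert variety, and this defines $w$.

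If the odd levels omit nothing and the even levels omit $i_1,i_2,\dots$ in turn, then $C'_\cN=C'_{s_{i_1}}C'_{s_{i_2}}\cdots$ and $Y$ is a Bott--Samelson variety.

\section{Chambers and Lenses}\label{sec:lens}

Draw the levels from bottom to top, with the elements of $D_h$ in increasing order from left to right. A \emph{chamber} $c$ consists of a number $\nu(c)$ and a maximal interval of levels $h$ with $\nu(c)\in D_h$. We picture chambers as regions of the plane. A chamber is \emph{exterior} if it meets level $0$ or $2r$, and \emph{interior} otherwise. An interior chamber begins and ends at odd levels.

At level $h$, list the chambers as $c_0,\dots,c_p$. The \emph{neighbours} $c_{k-1}$ and $c_k$ are separated by a \emph{block} of \emph{size} $t_k=\nu(c_k)-\nu(c_{k-1})$. An interior chamber is \emph{exposed} if some block of size $1$ separates it from an exterior chamber.

All functions on chambers will vanish on exterior chambers, and sets of interior chambers are identified with their indicator functions. Put
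\[
\langle f,g\rangle_h=\sum_{k=1}^{p-1}f(c_k)\bigl(g(c_k)-g(c_{k+1})\bigr),\qquad
\lambda_h(f)=\sum_{k=1}^{p-1}f(c_k)(t_k+t_{k+1}),
\]
\[
Q(f)=\int\langle f,f\rangle_h,\qquad \kappa(f)=-\int\lambda_h(f).
\]
We write $\kappa\ge0$ if $\kappa(c)\ge0$ for every interior chamber $c$. A \emph{height function} is an integer-valued $f$ with $|f(c_k)-f(c_{k-1})|\le t_k$ for every block. It may take both signs.

A \emph{lens} is a nonempty set of interior chambers which meets an interval of levels, and whose chambers are consecutive at each level. A \emph{system} $\cL=(L_1,\dots,L_m)$ is a list of lenses, with repetitions allowed. It \emph{fits} if each block of size $t$ lies on the boundary of at most $t$ of the lenses, that is, at most $t$ of them contain exactly one of its two chambers. Define
\[
f_\cL=\sum_iL_i,\qquad E(\cL)=\int\sum_{i,j=1}^m\langle L_i,L_j\rangle_h^2,\qquad \chi(\cL)=\kappa(f_\cL)+E(\cL).
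\]
Each lens contributes $1$ to $E$ through the terms with $i=j$. For disjoint lenses, $\langle L_i,L_j\rangle_h^2$ is $1$ if $L_j$ lies immediately to the right of $L_i$ at level $h$, and is $0$ otherwise.

In the network of a word, the interior chambers lie between consecutive occurrences of a letter $s_i$. There $\kappa(c)+2$ is the number of intervening letters $s_{i\pm1}$. For a reduced word, $\kappa\ge0$ is therefore equivalent to 321-avoidance, by \cite[Lemma 1]{BW} and the word property of Tits.

\section{Deodhar's Framework}\label{sec:frame}

A \emph{mask} $\sigma$ is a sequence of ordered set partitions $\sigma_h$ of $\{1,\dots,n\}$, whose parts have the block sizes of level $h$. We require that $\sigma_0$ be obtained by cutting $1,2,\dots,n$ into segments, and that $\sigma_{h\pm1}$ arise from $\sigma_h$ by merging adjacent parts when $h$ is odd. The mask \emph{has product} $x$ if $\sigma_{2r}$ is obtained by cutting the one-line notation of $x$ into segments.

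A \emph{defect} is a triple $(h,a,b)$ with $h$ odd and $a<b$, such that $b$ lies in an earlier part of $\sigma_h$ than $a$ but in the same part of $\sigma_{h+1}$. Let $d(\sigma)$ be the number of defects, and let $P_x(\cN)=\sum q^{d(\sigma)}$ over the masks with product $x$.

\begin{prop}\label{standard}
Conditions (2)--(6) of Theorem \ref{main} are equivalent.
\end{prop}

\begin{proof}
Partition the fibre $\pi^{-1}(x)$ according to the Schubert cells containing the $F^h$. The pieces are indexed by masks with product $x$. Choosing the flags from the top level down exhibits each piece as a tower of affine spaces of total dimension $d(\sigma)$. So $P_x(\cN)$ is the Poincar\'e polynomial of the fibre, and also counts its points over $\mathbb F_q$.

In the convolution model of the Hecke algebra, the coefficient of $T_x$ in $\prod_{h\text{ even}}\sum_{u\in W_h}T_u$ counts these points together with a complete refinement of $F^h$ for each odd $h$. Hence
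\[
C'_\cN=q^{-l(\cN)/2}\sum_{x\le w}P_x(\cN)T_x,\qquad \deg P_w(\cN)=l(\cN)-l(w).
\]
Each of (2), (4), (5) thus forces $l(\cN)=l(w)$. Condition (5) says that $P_w(\cN)=1$ and $2\deg P_x(\cN)<l(w)-l(x)$ for $x<w$. So these three conditions are equivalent by the characterization of $C'_w$.

The implications $(5)\Rightarrow(6)\Rightarrow(3)$ are standard. By the decomposition theorem \cite{BBD}, the intersection complex of $X_w$ is a summand of $R\pi_*\mathbb Q$. By \cite{KL2}, $P_x(\cN)-P_{x,w}$ therefore has nonnegative coefficients, and (3) says that $\sum_xq^{l(x)}(P_x(\cN)-P_{x,w})=0$. This gives $(3)\Rightarrow(2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:pf}

Let $\psi\colon\tY\to\Fl_0\times\Fl_{2r}$ be the projection. It is $GL_n$-equivariant, and $\pi$ is obtained from it by fixing $F^0$ and pulling back along a flag bundle. So $\pi$ is a small resolution exactly when $\psi$ is a small resolution of its image. Let $Z\subseteq\tY\times\tY$ be the set of pairs with the same image under $\psi$. The definition of smallness gives
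\begin{equation}\label{offdiag}
\pi\text{ a small resolution}\ \Longrightarrow\ \dim(Z\setminus\text{diagonal})<\dim\tY .
\end{equation}

The $GL_n$-orbits $O_A$ on $\Fl_h\times\Fl_h$ are indexed by the nonnegative integer matrices $A=(a_{ij})$ with row and column sums $t_1,\dots,t_p$. By \cite{BLM},
\[
\dim O_A=\dim\Fl_h+\ell(A),\qquad \ell(A)=\sum_{i\ge k,\ j<l}a_{ij}a_{kl}.
\]
Swapping the flags transposes $A$, and forgetting a subspace adds two adjacent rows and the two corresponding columns. Thus $Z$ is partitioned into strata indexed by the sequences $(A_h)$ that are compatible with these additions and have $A_0$ and $A_{2r}$ diagonal. Call a stratum \emph{symmetric} if every $A_h$ is symmetric.

\begin{lem}\label{strata}
Each fitting system $\cL$ determines a symmetric stratum of dimension $\dim\tY-\chi(\cL)$. Every symmetric stratum arises in this way, and the diagonal arises only from the empty system.
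\end{lem}

\begin{proof}
To an interval $I=\{c_i,\dots,c_{j-1}\}$ at level $h$ attach the vector $\alpha_I=e_i-e_j\in\mathbb Z^p$. Put
\begin{equation}\label{matrix}
A_h=\operatorname{diag}(t_1,\dots,t_p)-\sum_I\alpha_I\alpha_I^{T},
\end{equation}
where $I$ runs over the nonempty cross-sections of the lenses at level $h$. The diagonal entries are nonnegative precisely because $\cL$ fits. Forgetting a subspace deletes its chamber from each interval and discards intervals that become empty. So the $A_h$ are compatible.

Conversely, a symmetric $A_h$ has the form \eqref{matrix} for a unique multiset of intervals. Compatibility allows us to match the intervals at an even level with the surviving intervals at each adjacent level. Following these matchings assembles the intervals into lenses. There are no intervals at levels $0$ and $2r$, so only interior chambers occur.

We now expand the quadratic form $\ell$ at \eqref{matrix}. The $k$th coordinate of $\alpha_I$ is $I(c_k)-I(c_{k-1})$, whence
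\[
\sum_{i\ge k}(\alpha_I)_i(\alpha_J)_k=\langle I,J\rangle_h=-\sum_{j<l}(\alpha_I)_j(\alpha_J)_l .
\]
So the ordered pair $(I,J)$ contributes $-\langle I,J\rangle_h^2$. The two cross terms between $I$ and the diagonal matrix are $\sum_kt_kI(c_{k-1})$ and $\sum_kt_kI(c_k)$, with sum $\lambda_h(I)$. Therefore
\[
\ell(A_h)=\lambda_h(f_\cL)-\sum_{i,j}\langle L_i,L_j\rangle_h^2 .
\]
The stratum is the iterated fibre product of the orbits at odd levels over the orbits at the intervening even levels. All the maps involved are surjective maps of homogeneous spaces. Comparing with the diagonal stratum, we find that its dimension is $\dim\tY+\int\ell(A_h)=\dim\tY-\chi(\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{standard} it suffices to compare (1) and (5). Lemma \ref{strata} and \eqref{offdiag} give $(5)\Rightarrow(1)$.

Assume (1). Let $O$ be an orbit in the image of $\psi$, and let $K$ be an irreducible component of positive dimension of a fibre over $O$. Exactly one stratum meets $K\times K$ in a dense set. It is symmetric, since $K\times K$ is stable under swapping the factors, and it is not the diagonal. As it is $GL_n$-stable, Lemma \ref{strata} gives
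\[
\dim O+2\dim K<\dim\tY .
\]
This cannot hold for the dense orbit, so $\psi$ is generically finite. The stabilizer of a pair of flags is connected and $\tY$ is irreducible, so $\psi$ is birational onto its image. The displayed inequality for the remaining orbits is smallness.
\end{proof}

\section{Height Functions and Exposed Chambers}\label{sec:height}

\begin{proof}[Proof of Theorem \ref{explicit}(1)]
Let $f\ne0$ be a height function. At level $h$ put $a_k=|f(c_k)|$. Let $B_h$ be the variety of pairs of flags $(V,V')\in\Fl_h\times\Fl_h$ such that $N_k=V_k\cap V'_k$ has dimension $\nu(c_k)-a_k$ for all $k$, and
\[
V_k+V'_k\subseteq N_{k+1}\quad\text{whenever }f(c_k)f(c_{k+1})\le0 .
\]
The last condition is automatic if one of the two values is $0$.

To construct a point of $B_h$, first choose the flag $N$, from a variety of dimension
\[
\dim\Fl_h+\sum_ka_k(t_k-t_{k+1})-\langle|f|,|f|\rangle_h .
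\]
Then choose the $V_k\supseteq N_k$ from right to left. If $f(c_k)f(c_{k+1})>0$, then $V_k\subseteq V_{k+1}$ ranges over a Grassmannian of dimension $a_kt_{k+1}$. Otherwise $V_k\subseteq N_{k+1}$ ranges over one of dimension $a_k(t_{k+1}-a_{k+1})$. Do the same for $V'$, and impose the open conditions $V_k\cap V'_k=N_k$. Thus $B_h$, if nonempty, is smooth of dimension $\dim\Fl_h+\lambda_h(|f|)-\langle f,f\rangle_h$.

Forgetting subspaces maps $B_h$ to $B_{h\pm1}$ for odd $h$. The iterated fibre product $B$ of the $B_h$ lies in $Z$ and misses the diagonal. To see that it is nonempty, write $\mathbb C^n=\mathbb C^{\lfloor n/2\rfloor}\oplus\mathbb C^{\lceil n/2\rceil}$ and assign to each chamber the standard subspaces
\[
V=\mathbb C^{\lfloor(\nu+f)/2\rfloor}\oplus\mathbb C^{\lceil(\nu-f)/2\rceil},\qquad
V'=\mathbb C^{\lfloor(\nu-f)/2\rfloor}\oplus\mathbb C^{\lceil(\nu+f)/2\rceil}.
\]
These form flags because $\nu\pm f$ increase weakly along each level, and $\dim V\cap V'=\nu-|f|$. The extra inclusions hold because $\nu(c_k)+a_k\le\nu(c_{k+1})-a_{k+1}$ when $f(c_k)f(c_{k+1})\le0$.

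Since the $B_h$ are smooth, the dimension inequality for fibre products gives $\dim B\ge\dim\tY-\kappa(|f|)-Q(f)$. Now apply \eqref{offdiag}. A single interior chamber is a height function with $Q=1$, so $\kappa\ge0$ follows.
\end{proof}

For parts (2) and (3) of Theorem \ref{explicit}, it now suffices to assume $\kappa\ge0$ and prove $E(\cL)\ge1$ for every nonempty fitting system.

\begin{proof}[Proof of Theorem \ref{explicit}(2)]
An exposed chamber lies in at most one lens of $\cL$, so the $m$ lenses are disjoint. Let $U$ be their union. Suppose level $h$ meets $m_h$ lenses, and meets $U$ in $\rho_h$ maximal runs of consecutive chambers. Then
\[
E(\cL)=\int(2m_h-\rho_h)=2m-\sum_{h\text{ odd}}(\rho_h-\rho_{h+1}).
\]
Pass from each odd level to the next by deleting one chamber at a time. A deletion lowers the number of runs, by one, in just two situations. In the first, a run consisting of a single chamber disappears. This ends a lens, so it happens at most $m$ times. In the second, the deleted chamber $c$ is outside $U$ and both its neighbours are in $U$. In that case join the lenses containing these neighbours by an edge.

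The resulting graph on the lenses is a forest. Otherwise, consider the last edge of a cycle to be created, and its chamber $c$. The cycle yields a closed curve in $U$ that passes just over the top of $c$ and otherwise stays below that height. This curve separates $c$ from all exterior chambers, although $c$ is exposed. So the second situation occurs at most $m-1$ times, and $E(\cL)\ge1$.
\end{proof}

\section{The Chamber Quiver}\label{sec:quiver}

Throughout this section assume $\kappa\ge0$. A \emph{contact} $e$ is a maximal interval of levels on which two given chambers $e^-$ (left) and $e^+$ (right) are neighbours. Let $t(e)$ be the size of its block. Let $\omega(e)\in\{1,0,-1\}$ be its number of odd levels minus its number of even levels. Then
\begin{equation}\label{contacts}
Q(f)=\sum_cf(c)^2-\sum_e\omega(e)f(e^-)f(e^+),\qquad
\kappa(c)=-\sum_{e\,:\,c\in\{e^-,e^+\}}\omega(e)t(e).
\end{equation}

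\begin{lem}\label{simple}
Two chambers have at most one contact. Each interior chamber has an even number, at least $4$, of contacts with $\omega\ne0$.
\end{lem}

\begin{proof}
Suppose two chambers have two successive contacts, of size $t$. The chambers between them at the intervening levels form a lens $L$. At these levels $\lambda_h(L)=2t-g_h-g'_h$, where $g_h,g'_h<t$ are the sizes of the two blocks bounding $L$. Since $g_h\ge g_{h+1}$ for even $h$, the alternating sum of the $g_h$ is at most its first term. The same holds for $g'$. Hence $\kappa(L)<0$, a contradiction.

The values of $\omega$ sum to $1$ along each side of an interior chamber. If it has $k$ negative contacts, it therefore has $k+2$ positive ones. Finally $k\ge1$ by \eqref{contacts}.
\end{proof}

The contacts are the edges of a plane graph, whose vertices are the places where blocks merge or split. An edge between two vertices has $\omega=1$ if it runs upward from a split to a merge, $\omega=-1$ if it runs from a merge to a split, and $\omega=0$ otherwise. Contract the edges of the last kind; they form a forest.

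Define a quiver $\Delta$ on the interior chambers, with a \emph{positive} arrow $e^-\to e^+$ when $\omega(e)=1$ and a \emph{negative} arrow $e^+\to e^-$ when $\omega(e)=-1$. It is an induced subgraph of the plane dual of the contracted graph. Each merge or split gives a \emph{face} of this dual. A face all of whose chambers are interior is an oriented cycle of $\Delta$ with exactly one negative arrow. A cycle of $\Delta$ cannot enclose an exterior chamber, so its inside is a union of such faces.

\begin{lem}\label{outer}
If $Q$ is positive definite, then no cycle of $\Delta$ encloses a vertex.
\end{lem}

\begin{proof}
A chord splits a cycle enclosing a vertex into two shorter cycles, one of which encloses that vertex. So, if the lemma fails, we can choose a chordless cycle $C$ enclosing some vertex $c$, with minimal inside among all such cycles. Let $G$ be the subgraph on and inside $C$. By minimality, any cycle of $G$ that encloses a vertex contains all vertices of $C$.

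Among the cycles of $G$ enclosing $c$, choose $C'$ with minimal inside. It has no inside chord. We claim that it encloses only $c$. If not, let $I$ be a connected component of the other enclosed vertices. By minimality, $I$ has at most one neighbour on $C'$, and its only other possible neighbour is $c$. The subgraph on $I$ and its neighbours contains at most one vertex of $C$. So none of its cycles encloses a vertex, and it is outerplanar. It thus has at most $2(|I|+2)-3=2|I|+1$ edges, at most $2|I|-2$ of them within $I$. But Lemma \ref{simple} gives it at least $4|I|-(2|I|-2)=2|I|+2$ edges. This proves the claim.

Suppose $C'$ has an outside chord. With an arc of $C'$, the chord forms a cycle not enclosing $c$. Choose the chord so that this arc is shortest. The new cycle is chordless and differs from $C$, so it encloses no vertex. An inner vertex of the arc then has degree at most $3$ in the dual graph, contrary to Lemma \ref{simple}.

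Thus $C'$ is chordless. The number of faces inside it is the degree of $c$, which is even, so $C'$ has an even number of negative arrows. Let $f=\pm1$ on $C'$, changing sign exactly across negative arrows, and let $f=0$ elsewhere. Then $Q(f)=0$, a contradiction.
\end{proof}

We use two published results. First, a quiver without loops or multiple edges is mutation equivalent to a union of Dynkin quivers if all its chordless cycles are oriented and the form $\sum_cf(c)^2+\sum_{c\to c'}\pm f(c)f(c')$ is positive definite for some choice of signs \cite[Theorem 1.2]{BGZ}, \cite{FZ}. Second, for a quiver in such a mutation class, impose the following relations. If an arrow lies on one chordless cycle, the complementary path is zero; if it lies on two, the two complementary paths are equal. The resulting algebra is cluster-tilted and has finitely many indecomposable modules \cite{BMR}.

\begin{proof}[Proof of Theorem \ref{explicit}(3)]
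By Lemma \ref{outer}, the chordless cycles of $\Delta$ are exactly the faces whose chambers are all interior. So both results apply. Let $\Lambda$ be the algebra just described.

Let $\cL$ be a nonempty system. Put $f=f_\cL$, $M_c=\mathbb C^{f(c)}$ and $H=\prod_cGL(M_c)$. Let $R$ be the variety of families of linear maps $M_{e^-}\to M_{e^+}$, one for each contact, such that at every merge or split the map on the large block is the composite of the maps on the small ones. At level $h$, a point of $R$ gives a representation of the quiver $c_1\to\cdots\to c_{p-1}$. Let $M^h$ be the sum of the interval modules given by the cross-sections of the lenses. Let $R_\cL\subseteq R$ be the locus where the representation at each level $h$ is isomorphic to $M^h$.

The variety $R_\cL$ is an iterated fibre product of orbits, so it has pure dimension $\dim H-\int\dim\End M^h$. For interval modules, $\langle I,J\rangle_h=\dim\Hom(I,J)-\dim\Ext^1(I,J)$, and these two dimensions have sum at most $1$. Hence $\langle I,J\rangle_h^2=2\dim\Hom(I,J)-\langle I,J\rangle_h$, and
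\begin{equation}\label{repdim}
E(\cL)=2(\dim H-\dim R_\cL)-Q(f).
\end{equation}
This formula does not use the definiteness of $Q$.

Let $U_+$ and $U_-$ be the sums of the spaces $\Hom(M_{e^-},M_{e^+})$ over positive and negative contacts respectively. Then $Q(f)=\dim H-\dim U_++\dim U_-$. Eliminating the maps that are composites identifies $R$ with $\mu^{-1}(0)$, where $\mu\colon U_+\to U_-$ records the composite below each negative contact minus the composite above it.

The trace identifies $U_-^*$ with the space of maps along the negative arrows of $\Delta$. Consider pairs $(\xi,\zeta)$ with $\xi\in R_\cL$ and $\zeta\in U_-^*$ annihilating the image of $d\mu_\xi$. These are critical points of $\operatorname{tr}(\zeta\mu(\xi))$, which is the sum of the traces around the merge faces minus the sum around the split faces. The critical point equations are the relations of $\Lambda$, so these pairs are $\Lambda$-modules.

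Since $\dim\ker d\mu_\xi\ge\dim R_\cL$, the pairs form a set of dimension at least
\[
2\dim R_\cL+\dim U_--\dim U_+=\dim H-E(\cL).
\]
They lie in finitely many $H$-orbits, and scalars act trivially. Hence $E(\cL)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}(4)]
Suppose $Q$ is not positive definite. By parts (1) and (3), it suffices to find a nonzero height function $f$ with $Q(f)\le0$. We use a standard argument of Ovsienko on integral forms (see \cite{Rin}). Write $(f,g)=Q(f+g)-Q(f)-Q(g)$.

Take a minimal set $S$ of interior chambers on which $Q$ is not positive definite. By Lemma \ref{simple}, $|S|\ge3$. Choose an integral $f\ne0$ on $S$ with $Q(f)\le0$ and $\sum|f(c)|$ minimal. Then $f=\sum_{c\in S}\delta_cb_c$, where $\delta_c>0$ and $b_c$ is plus or minus the indicator of $c$. Minimality gives $Q(f-b_c)\ge1$, that is, $(f,b_c)\le Q(f)$. Summing with weights $\delta_c$ gives $2Q(f)\le Q(f)\sum\delta_c$. It follows that $Q(f)=0$ and that every $(f,b_c)=0$. Thus $Q$ is positive semidefinite on $S$, with radical spanned by $f$.

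If $c\ne c'$ and $(b_c,b_{c'})>0$, this pairing is $1$, because $b_c-b_{c'}$ is not in the radical. Replace $b_c$ by $b_c-b_{c'}$. The new basis again consists of vectors with $Q=1$, and the coordinate $\delta_{c'}$ increases to $\delta_c+\delta_{c'}$. Only finitely many Gram matrices are possible, and each determines the coordinates of the primitive vector $f$. So repeating this step, starting with any eligible pair, ends at a basis with no positive off-diagonal pairing. Its Gram matrix is a simply laced affine Cartan matrix, whose null root has coordinates at most $6$.

Consequently $|f|\le6$. Moreover $|f(e^-)|+|f(e^+)|\le6$ if $\omega(e)=1$ and the two values have opposite signs. Any other contact between interior chambers arises from merging or splitting blocks, so it has size at least $12$. Thus $f$ is a height function.
\end{proof}

\section{Inflations of 321-avoiding Permutations}\label{sec:infl}

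Let $y$ be 321-avoiding. In its string diagram, call the strings of the left-to-right maxima \emph{columns} and the others \emph{rows}. Number each family from left to right. Strings in the same family do not cross. The \emph{shape} of $y$ is the set of cells $(i,j)$ such that row $i$ crosses column $j$; it is the heap of \cite{BW}, rotated. A row crosses a column when it starts to its left and ends to its right. Hence the shape is \emph{convex}: if it contains $(i,j')$ and $(i',j)$ with $i\le i'$ and $j\le j'$, then it contains the rectangle they span.

Give each string its size in the inflation. The odd levels of $\cN$ list the strings, as blocks, in their current order. Each inner even level merges the pairs that cross on one diagonal, in order of increasing $j-i$. Set $D_0=D_1$ and $D_{2r}=D_{2r-1}$. The inflated permutation is the product of a mask and has length $l(\cN)$, so it equals $w$.

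Label a chamber $(i,j)$ if it has $i$ rows and $j$ columns to its left. It is interior exactly when the four cells $(i,j)$, $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$ lie in the shape. An interior chamber $c$ has positive contacts with $c\pm(1,0)$ and $c\pm(0,1)$, and negative contacts with $c\pm(1,1)$. By \eqref{contacts},
\begin{equation}\label{gridQ}
Q(f)=\sum_{i,j}f(i,j)\bigl(f(i,j)-f(i+1,j)-f(i,j+1)+f(i+1,j+1)\bigr)
\end{equation}
and
\begin{equation}\label{gridK}
\begin{gathered}
\kappa(i,j)=s(i+1,j+1)-s(i,j),\\
s(i,j)=\nu(i,j)-\nu(i-1,j)-\nu(i,j-1)+\nu(i-1,j-1).
\end{gathered}
\end{equation}
For an inflation, $\nu$ is a function of $i$ plus a function of $j$, so $\kappa=0$.

\begin{proof}[Proof of Theorem \ref{infl}]
(1) By convexity, the heap contains a hexagon exactly when some interior $c$ has all four of $c\pm(1,0)$, $c\pm(0,1)$ interior. In that case $c\pm(1,1)$ are interior too. The two lenses
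\[
\{c-(1,0),\,c-(0,1),\,c-(1,1)\},\qquad \{c+(1,0),\,c+(0,1),\,c+(1,1)\}
\]
are disjoint and touch only along two negative contacts. They fit, and $\chi=2-2=0$. If there is no hexagon and all sizes are $1$, then every interior chamber is exposed and Theorem \ref{explicit}(2) applies. The last assertion is Theorem \ref{explicit}(4).

(2) We may assume that there is no hexagon. By convexity, each line $i+j=\text{const}$ then contains at most two interior chambers. Each interior chamber occupies three levels, the middle one even. A lens containing $c$ and $c\pm(1,1)$ at an even level would contain $c\pm(1,0)$ and $c\pm(0,1)$ at the adjacent levels. So a lens has at most two chambers at each even level, and at most four at each odd level.

Take as variables the multiplicities of the intervals of at most four interior chambers at each level. Each lies between $0$ and $n$. By the proof of Lemma \ref{strata}, condition (1) of Theorem \ref{main} asks whether $\chi$ is positive on all nonzero assignments that are compatible and fit. Every constraint, and every term of $\chi$, involves only a bounded number of consecutive lines $i+j=\text{const}$. Each line meets a bounded number of variables. Dynamic programming over these lines therefore finds the minimum in time $n^{O(1)}$.

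(3) The interior chambers are the $(i,j)$ with $0<i<a$ and $0<j<b$. If $a\ge4$, there is a hexagon. Regard $f$ as a function on $\mathbb Z/a\times\mathbb Z/b$ vanishing when $i=0$ or $j=0$. The Fourier transform diagonalizes \eqref{gridQ}, with eigenvalues
\[
-4\sin\frac{\pi k}{a}\,\sin\frac{\pi l}{b}\,\cos\Bigl(\frac{\pi k}{a}+\frac{\pi l}{b}\Bigr),\qquad 0\le k<a,\quad 0\le l<b .
\]
If $1/a+1/b>1/2$, these are positive unless $kl=0$. The kernel then consists of the functions $g(i)+g'(j)$, and contains no nonzero $f$ with the required vanishing. So $Q$ is positive definite, and $\cN$ is tight, when $a\le2$ or when $a=3$ and $b\le5$.

Let $a=3$ and $b\ge6$. The arrays
\[
\begin{pmatrix}-1&-1&0&1&1\\0&1&2&2&1\end{pmatrix},\quad
\begin{pmatrix}0&1&2&2&1\\1&2&2&1&0\end{pmatrix},\quad
\begin{pmatrix}1&2&2&1&0\\1&1&0&-1&-1\end{pmatrix},
\]
extended by zero, have $Q=0$. They are height functions when the row sizes are at least $(1,2,2)$, $(2,1,2)$ and $(2,2,1)$ respectively. So $\cN$ is not tight if two rows have size greater than $1$.

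Suppose finally that at most one row has size greater than $1$, and let $\cL$ be a nonempty fitting system. For a point of $R_\cL$, the representation $K_j=(M_{(1,j)}\to M_{(2,j)})$ has one indecomposable summand for each lens meeting these two chambers. The remaining maps form homomorphisms $K_j\to K_{j+1}$. Therefore
\[
\dim H-\dim R_\cL\ge\sum_j\dim\End K_j-\sum_j\dim\Hom(K_j,K_{j+1}).
\]
Writing $\eta=\dim\Hom+\dim\Ext^1$, we obtain from \eqref{repdim} and \eqref{gridQ}
\[
E(\cL)\ge\sum_j\eta(K_j,K_j)-\sum_j\eta(K_j,K_{j+1}).
\]
The three indecomposables can be indexed by $\mathbb Z/3$ so that $\eta(I_k,I_l)$ is $1$ for $l\in\{k,k+1\}$ and $0$ otherwise. Each is bounded by a different pair of the three rows. Since $\cL$ fits and two rows have size $1$, each $K_j$ has at most two summands, and they are distinct. For such modules $\eta(K,K)$ is $0$, $1$ or $3$, according to the number of summands, and
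\[
2\eta(K,K')\le\eta(K,K)+\eta(K',K').
\]
The inequality is strict if exactly one module is zero. Summing over $j$, with $K_0=K_b=0$, gives $E(\cL)>0$.
\end{proof}

\section{An Example}\label{sec:example}

Lenses cannot be replaced by height functions in Theorem \ref{main}.

\begin{prop}
There is a network with $n=42$ that is not tight, although $\kappa(|f|)+Q(f)>0$ for every nonzero height function $f$.
\end{prop}

\begin{proof}
Arrange chambers and levels as in Section \ref{sec:infl}, for the shape $\{(i,j):1\le i,j\le5,\ i-j\le2\}$. Assign the dimensions
\[
\nu(i,j)=i+j+4\,\#\{(a,b)\in A:i\ge a\text{ or }j\ge b\}+4\,\#\{(a,b)\in B:i\ge a,\ j\ge b\},
\]
where $A=\{11,12,22,23\}$, $B=\{34,44,45,55\}$, and $ij$ abbreviates $(i,j)$. This function is strictly increasing in each variable, so it defines a network. In \eqref{gridK}, $s$ is $-4$ on $A$, $4$ on $B$, and $0$ elsewhere. Thus $\kappa$ takes the values $4,8,4$ on $T=\{22,23,33\}$ and vanishes on the other ten interior chambers. These ten are the chamber $14$ and the cycle
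\[
11,\ 12,\ 13,\ 24,\ 34,\ 44,\ 43,\ 32,\ 21 .
\]
The disjoint lenses $\{11,12,13,21\}$, $\{32\}$ and $\{24,34,44,43\}$ touch in pairs, each pair along a single negative contact. They fit and have $\chi=3-3=0$. So the network is not tight.

All ten chambers outside $T$ are exposed. Indeed, there is a block of size $1$ in direction $(0,-1)$ from $11,21$, in direction $(-1,0)$ from $12,13,14$, in direction $(0,1)$ from $24,34$, and in direction $(1,0)$ from $32,43,44$. So a height function has the form $f=g+g'$, with $g$ supported off $T$, $|g|\le1$, and $g'$ supported on $T$. Each chamber of $T$ has four neighbours outside $T$. The cross terms of $Q$ are therefore at least $-4\sum|g'(c)|\ge-\kappa(|f|)$, and
\[
\kappa(|f|)+Q(f)\ge Q(g)+Q(g').
\]
Both terms on the right are positive definite. First, $2Q(g')$ is the sum of the squares of $g'(22)$, $g'(23)$, $g'(33)$ and $g'(22)-g'(23)+g'(33)$. Second,
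\[
2Q(g)=g(14)^2+\bigl(g(13)+g(24)-g(14)\bigr)^2+\sum_e\bigl(g(e^-)-\omega(e)g(e^+)\bigr)^2,
\]
where $e$ runs over the eight contacts of the cycle other than the one between $13$ and $24$. If this vanishes, then $g(14)=0$, and going round the cycle multiplies $g$ by $-1$ three times. Hence $g=0$.
\end{proof}

\end{document}
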